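\documentclass[aps,pre,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Transversely stable ultra-short solitons of partially coherent light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study transverse perturbations of the bright solitons of the cubic--quintic
nonlinear Schr\"odinger equation with self-steepening. The coherent metamaterial
solitons of Marklund, Shukla and Stenflo are all unstable, but a sufficiently
broad Lorentzian angular spectrum removes every growing mode. For vanishing
self-steepening we also treat spectra of finite rms width. No bell-shaped
spectrum of this kind can stabilize a Kerr soliton. With a sufficiently strong
defocusing quintic term, Gaussian and circular-aperture spectra give stability
at all wave numbers in a window of widths, whose lower end is found exactly.
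For the circular aperture we prove nonlinear stability.
\end{abstract}

\maketitle

The breakup of planar solitons by transverse modulations has been known since
the work of Zakharov and Rubenchik \cite{ZR}, and it occurs in a wide class of
wave equations \cite{KP,RT}. Ultra-short pulses in negative index media are
subject to a quintic nonlinearity and to self-steepening \cite{Scalora}.
Marklund, Shukla and Stenflo \cite{MSS} obtained exact bright solitons for such
media, together with a kinetic equation for partially coherent pulses.
Recalling the transverse instability of Kerr solitons, they conjectured that
the competing nonlinearities make their solitons stable. For coherent
one-dimensional perturbations this question is now answered by the theory of
derivative Schr\"odinger equations \cite{Ohta,Hayashi,FH}. That theory does not
cover transverse perturbations.

For Kerr media, it was reported in Refs.\ \cite{Anastassiou,Torres} that
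sufficient incoherence along a soliton stripe eliminates the transverse
instability. Anderson \emph{et al.}\ \cite{Anderson} confirmed the damping for
a Lorentzian spectrum, but found that spectra of finite rms width can enhance
the instability. The distinction matters, since only a finite rms width gives a
finite Hamiltonian per unit area. To our knowledge, stability at all wave
numbers has not been proved for any such spectrum, and no nonlinear stability
result is available.

In this paper we show that the conjecture of Ref.\ \cite{MSS}, taken to include
transverse perturbations, fails for coherent light (statement A below) and
holds for a broad Lorentzian spectrum (B). We then set the self-steepening to
zero and consider bell-shaped spectra of finite rms width. For these, competing
nonlinearities are necessary for stability (C). When they are strong enough,
they give linear stability above an exact threshold (D), and also nonlinear
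stability (E).

With diffraction included, the envelope equation of Refs.\ \cite{Scalora,MSS}
can be scaled to
\begin{equation}\label{eq:nls}
 i\partial_zE+\partial_t^2E+d\,\nabla^2E+g(I)E-i\sigma\partial_t(IE)=0,
 \qquad g(I)=\kappa_1(1-\kappa_2I)I .
\end{equation}
Here $I=|E|^2$, $\nabla$ acts on $\bm r=(x,y)$, and $d=\pm1$ is the relative
sign of diffraction and dispersion. A negative dispersion coefficient has been
removed by complex conjugation, which reverses the sign of $\kappa_1$. We put
$E=R(\tau)\exp[i(\nu^2+c^2/4)z+i\vartheta(\tau)]$, where $\tau=t-cz$ and
$\nu>0$. This gives $\vartheta'=c/2+3\sigma R^2/4$ and
$R''=\nu^2R-p_3R^3+p_5R^5$, with $p_3=\kappa_1+\sigma c/2$ and
$p_5=\kappa_1\kappa_2-3\sigma^2/16$. We assume $p_3>0$, so that
\begin{equation}\label{eq:soliton}
 R^2=\frac{2\nu^2}{p_3}\,\frac{1+2a}{a+\cosh^2\nu\tau},\qquad
 1+2a=\Bigl(1-\frac{16p_5\nu^2}{3p_3^2}\Bigr)^{-1/2}.
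\end{equation}
The parameter $a$ has the sign of $p_5$, and the solitons of Ref.\ \cite{MSS}
are those with $a\ge0$. In the medium considered there, both $\kappa_1\kappa_2$
and the diffraction coefficient have the sign of the refractive index. For that
medium, $a\ge0$ therefore implies $d=1$.

We shall need the integrals
$M=\int R^2d\tau$, $M_j=\int R^{2j}d\tau$ and $S=\int R'^2d\tau$.
A dot denotes $\partial/\partial(\nu^2)$ at fixed $p_3$ and $p_5$, and we define
$\theta_0^2=M/\dot M$. For $a>0$ we write $1+2a=\cosh\ell$. Then
$\tanh\ell=(4\nu/p_3)\sqrt{p_5/3}$ and
\begin{equation}\label{eq:mass}
 M=\sqrt{3/p_5}\,\ell,\qquad M_2\propto\ell-\tanh\ell,\qquad
 \theta_0^2=\frac{4\ell\nu^2}{\sinh2\ell}.
\end{equation}
For $a=0$ we have $M\propto\nu$ and $M_2\propto\nu^3$, while
$M\propto\arctan[(4\nu/p_3)\sqrt{|p_5|/3}]$ for $a<0$. In all cases $\dot M>0$.

Let $(f,w)=\int f^*w\,d\tau$, let $P$ be the orthogonal projector on $R$, and
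introduce
\begin{equation}
 B=\partial_\tau-R'/R,\qquad
 H=B^\dagger B=-\partial_\tau^2+\nu^2-p_3R^2+p_5R^4,\qquad
 L=H-2p_3R^2+4p_5R^4 .
\end{equation}
We have $HR=0$, and the rest of the spectrum of $H$ starts at some
$\Delta\in(0,\nu^2]$. Since $LR'=0$ and $R'$ has one node, $L$ has exactly one
negative eigenvalue. Moreover $L\dot R=-R$, so that
$(\dot R,L\dot R)=-\dot M/2<0$. Following Vakhitov and Kolokolov \cite{VK}, we
write $f=2(R,f)\dot R/\dot M+f_\perp$, where $(R,f_\perp)=0$. The two terms are
$L$-orthogonal. Hence $(f_\perp,Lf_\perp)\ge0$, with equality only for
$f_\perp\propto R'$, and
\begin{equation}\label{eq:VK}
 L+2\theta_0^2P\ge0 .
\end{equation}
It also follows that $L+4\theta_0^2P$ has only $R'$ in its kernel, and has a gap
above zero.

We begin with the coherent soliton. Replacing $R$ by $R+u$ and linearizing
Eq.\ (\ref{eq:nls}), we find
\begin{equation}\label{eq:lin}
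 i\partial_zu+d\,\nabla^2u-H_\sigma u+2Wf-2i\sigma(R^2f)'=0,\qquad f=\re u,
\end{equation}
where $H_\sigma=H-\tfrac i2\sigma R^2B$ and $W=R^2[g'(R^2)+\sigma\vartheta']$.
Note that $L=H-2W+\tfrac34\sigma^2R^4$. We set $u=f+iw$ and take $f$ and $w$
proportional to $\exp(\lambda z+i\bm k\cdot\bm r)$. With $\mu=dk^2$ and
$v=Bw-\tfrac32\sigma R^2f$, the complex amplitudes satisfy
\begin{equation}\label{eq:fw}
 \lambda f=B^\dagger v+\mu w,\qquad
 \lambda w=-Lf-\tfrac12\sigma R^2v-\mu f .
\end{equation}
A growing mode is a nonzero solution, localized in $\tau$, with
$\Gamma=\re\lambda>0$. Using $B(R^2v)=-R^2B^\dagger v=R(Rv)'$, we obtain
\begin{equation}\label{eq:v}
 \lambda v=-BLf+\sigma R(Rv)'-\mu\bigl(Bf+\tfrac32\sigma R^2w\bigr).
\end{equation}
Since $BR=0$, $B^\dagger R=-2R'$ and $BR^3=2R^2R'$, Eqs.\ (\ref{eq:fw}) and
(\ref{eq:v}) give three balance laws,
\begin{align}
 \lambda(R,f)&=\mu(R,w),\label{eq:b1}\\
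 \lambda\bigl[(R,v)+\sigma(R^3,f)\bigr]
   &=\mu\bigl[2(R',f)-\tfrac12\sigma(R^3,w)\bigr],\label{eq:b2}\\
 \Gamma\bigl[(f,Lf)+\|v\|^2\bigr]
   &=\mu\re\bigl[(Lf,w)-(v,Bf+\tfrac32\sigma R^2w)\bigr].\label{eq:b3}
\end{align}
The quadratic form in (\ref{eq:b3}) is the one used in the one-dimensional
theory \cite{FH}.

For $\lambda=\mu=0$ the system (\ref{eq:fw}) requires $v=0$ and $Lf=0$. Its
kernel thus consists of the pairs
\begin{equation}\label{eq:kernel}
 f=\beta R',\qquad w=\alpha R+\tfrac34\sigma\beta R^3 .
\end{equation}
The corrections of first order in $\lambda$ are $v=-\lambda\beta R/2$ and
$\delta f=-\lambda L^{-1}(\alpha R+\sigma\beta R^3/2)$, where $L$ is inverted on
even functions. The continuous spectrum is separated from the origin, and
(\ref{eq:b1}) and (\ref{eq:b2}) are the two solvability conditions. The
Lyapunov--Schmidt reduction therefore gives an analytic matrix
$\lambda^2\mathsf D-\mu\mathsf G+O(|\lambda|^3+|\lambda\mu|+\mu^2)$ acting on
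$(\alpha,\beta)$, where
\begin{equation}
 \mathsf D=\begin{pmatrix}\dot M/2&\sigma\dot M_2/8\\
  -\sigma\dot M_2/4&\;[M+\sigma^2(R^3,L^{-1}R^3)]/2\end{pmatrix},\qquad
 \mathsf G=\begin{pmatrix}M&3\sigma M_2/4\\
  \sigma M_2/2&\;3\sigma^2M_3/8-2S\end{pmatrix}.
\end{equation}
The form $L^{-1}$ has one negative direction and is negative on $R$. Its Gram
determinant on $R$ and $R^3$ is therefore nonpositive, which gives
$\det\mathsf D\ge M\dot M/4>0$.

Let $a\ge0$, and write
$\det(\xi\mathsf D-\mathsf G)=\xi^2\det\mathsf D-b\xi+\det\mathsf G$.
If $\det\mathsf G<0$, there is a positive root. Otherwise
$\mathsf G_{22}\ge3\sigma^2M_2^2/8M$. Together with
$\mathsf D_{22}>-\sigma^2\dot M_2^2/16\dot M$, this yields
\begin{equation}
 b=\tfrac12\dot M\mathsf G_{22}+M\mathsf D_{22}+\tfrac18\sigma^2M_2\dot M_2
 >\frac{\sigma^2(3M_2\dot M-M\dot M_2)(M_2\dot M+M\dot M_2)}{16M\dot M}\ge0 .
\end{equation}
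The last step is an equality for $a=0$. For $a>0$ it reduces by (\ref{eq:mass})
to $\ell\ge\tanh\ell/(1-\frac13\tanh^2\ell)$, which holds term by term in powers
of $\tanh\ell$. There is thus always a root with $\re\xi>0$. For $d=1$,
Rouch\'e's theorem gives an eigenvalue $\lambda=k\sqrt\xi+o(k)$. We conclude:

\emph{(A) For $d=1$, $a\ge0$ and any $\sigma$, the coherent soliton has a
growing mode for all sufficiently small $k>0$.}

We next bound the growth rate at all wave numbers, for any soliton
(\ref{eq:soliton}) and either sign of $d$. Below, $C$ and $\gamma$ denote
positive constants that may change from line to line and do not depend on $k$
or $\lambda$. Let $X=(f,w)^{\mathsf T}$ be a growing mode, and let
$\|X\|_*^2=\|X\|^2+\|X'\|^2$. In the real part of the scalar product of
(\ref{eq:fw}) with $X$, the terms containing $H+\mu$ cancel. The first
derivatives that remain are removed by partial integration. Hence
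$\Gamma\le C$.

Now put $J^2=(f,[L+4\theta_0^2P]f)+\|v\|^2$. By the remark after
(\ref{eq:VK}), $f=\beta R'+f_1$ with $\|f_1\|_*\le CJ$. Furthermore,
$B(w-\frac34\sigma\beta R^3)=v+\frac32\sigma R^2f_1$. Since $H$ has a gap, $X$
lies within a distance $CJ$ of the kernel (\ref{eq:kernel}) in the norm
$\|\cdot\|_*$. We project (\ref{eq:fw}) orthogonally on this kernel and use
$\Gamma\le C$. This gives the first of the inequalities
\begin{equation}
 \Gamma\|X\|_*\le CJ+Ck^2\|X\|_*,\qquad \Gamma J\le Ck^2\|X\|_* .
\end{equation}
The second follows from (\ref{eq:b1}) and (\ref{eq:b3}), because $Lf=Lf_1$.
Multiplying the first by $\Gamma$ and inserting the second, we arrive at
\begin{equation}\label{eq:bound}
 \Gamma\le Ck\qquad\text{for all }k\ge0 .
\end{equation}

We now allow for partial coherence. As in the kinetic theory of
Ref.\ \cite{MSS}, the medium responds to the averaged intensity. It is
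convenient to represent the Wigner function by mutually incoherent components
\cite{Christodoulides}. Each component $E_{\bm q}$ obeys Eq.\ (\ref{eq:nls})
with $I=\int F(\bm q)|E_{\bm q}|^2d^2q$, where the angular spectrum $F\ge0$ has
unit integral. Multiplying the coherent soliton by
$\exp(i\bm q\cdot\bm r-idq^2z)$ gives an exact solution with the intensity
(\ref{eq:soliton}). Its perturbations $u_{\bm q}$ obey Eq.\ (\ref{eq:lin}), with
$\partial_z$ replaced by $\partial_z+2d\,\bm q\cdot\nabla$ and with
$f=\re\int Fu_{\bm q}\,d^2q$.

Although $H_\sigma$ is not Hermitian, it causes no exponential growth. Indeed,
$BH_\sigma=(BB^\dagger-\frac i2\sigma R\,\partial_\tau R)B$, where
$R\,\partial_\tau R$ is the operator $v\mapsto R(Rv)'$, and the bracket is
Hermitian. The flow $i\partial_zu=H_\sigma u$ thus conserves $\|Bu\|$, while
$\partial_z(R,u)=-\frac12\sigma(R^3,Bu)$. It follows that $\|u\|_*$ grows at most
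linearly. For
$u_{\bm q}=U^+_{\bm q}e^{\lambda z+i\bm k\cdot\bm r}
+(U^-_{\bm q}e^{\lambda z+i\bm k\cdot\bm r})^*$
with $\re\lambda>0$, the linearized equations are therefore equivalent to
\begin{equation}\label{eq:kinetic}
 U^\pm_{\bm q}=\pm i\int_0^\infty e^{-(\lambda+2id\,\bm q\cdot\bm k)z}\,
 e^{\mp i(H_{\pm\sigma}+\mu)z}\bigl[2Wf\mp2i\sigma(R^2f)'\bigr]dz,\qquad
 2f=\int F\,(U^+_{\bm q}+U^-_{\bm q})\,d^2q .
\end{equation}

Consider the coherence function $e^{-\theta|\bm r|}$. Its spectrum
$F=\theta/[2\pi(\theta^2+q^2)^{3/2}]$ has a Lorentzian projection on every
direction. The average over $\bm q$ produces a factor $e^{-2\theta kz}$ in
(\ref{eq:kinetic}). We thus recover the coherent problem with $\lambda$ replaced
by $\lambda+2\theta k$. This is the damping known for Kerr media
\cite{Anderson}. The bound (\ref{eq:bound}) shows that it can overcome the
growth at all wave numbers simultaneously:

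\emph{(B) For every soliton (\ref{eq:soliton}), every $\sigma$ and both signs of
$d$, there is a finite $\theta_*$ such that the soliton with a Lorentzian
spectrum has no growing mode at any $\bm k$ if and only if $\theta\ge\theta_*$.}

Here $\theta_*$ is the supremum of $\Gamma/2k$ over the coherent growing modes.
It is positive in the case covered by (A).

The Lorentzian has infinite rms width, and other spectra behave quite
differently. From now on we take $\sigma=0$ and $d=1$, so that $L=H-2W$. Let
$F_1(s)$ be the distribution of the component of $\bm q$ along $\bm k$, and let
$k>0$. We call the spectrum bell-shaped if $F_1$ is even and nonincreasing for
$s>0$. Only $F_1$ enters the linear problem, so the case of a single transverse
dimension is included. Equation (\ref{eq:kinetic}) becomes
\begin{equation}\label{eq:disp}
 f=m_\lambda(H+k^2)\,Wf,
\end{equation}
where the function $m_\lambda$ is defined for $\epsilon>0$ by
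\begin{equation}\label{eq:m}
 m_\lambda(\epsilon)=\int\frac{2(\epsilon+2ks)F_1(s)\,ds}{(\epsilon+2ks)^2+\lambda^2}
 =\frac1k\int_0^\infty\Bigl[F_1\Bigl(\frac{\Omega-\epsilon}{2k}\Bigr)
 -F_1\Bigl(\frac{\Omega+\epsilon}{2k}\Bigr)\Bigr]
 \frac{\Omega\,d\Omega}{\Omega^2+\lambda^2}.
\end{equation}
The square bracket is nonnegative and does not vanish identically. For real
$\lambda>0$ we thus have $0<m_\lambda\le1/\lambda$, and $m_\lambda$ increases
strictly to a limit $m_0\le\infty$ as $\lambda\downarrow0$. A bell-shaped $F_1$
is a mixture of uniform distributions on intervals $[-Y,Y]$, with weight
$-2Y\,dF_1(Y)$. Denoting this average by angular brackets, we also have
\begin{equation}\label{eq:mix}
 m_\lambda(\epsilon)=\Bigl\langle\frac1{4kY}
 \ln\frac{(\epsilon+2kY)^2+\lambda^2}{(\epsilon-2kY)^2+\lambda^2}\Bigr\rangle .
\end{equation}
The variance of $F_1$ is $\langle Y^2\rangle/3$.

We claim that there is no growing mode of wave number $k$ if and only if
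\begin{equation}\label{eq:crit}
 \mathcal A_k-2W\ge0,\qquad\text{where}\quad\mathcal A_k=2/m_0(H+k^2).
\end{equation}
Suppose first that $f$ is a growing mode. Then $(Wf,m_\lambda Wf)=(f,Wf)$ is
real. By (\ref{eq:m}) this forces $\lambda^2$, and hence $\lambda$, to be real.
Consequently $2(f,Wf)=2(f,m_\lambda^{-1}f)>(f,\mathcal A_kf)$, and
(\ref{eq:crit}) fails. Conversely, suppose that (\ref{eq:crit}) fails on some
$f$ with $\|f\|_*<\infty$. By (\ref{eq:mix}),
$1/m_\lambda(\epsilon)=O(\epsilon)$ at large $\epsilon$. Dominated convergence
then gives $(f,m_\lambda^{-1}f)<(f,Wf)$ for small $\lambda>0$. The compact
Hermitian operator $m_\lambda^{1/2}Wm_\lambda^{1/2}$ thus has an eigenvalue above
one. It depends continuously on $\lambda$ and tends to zero as
$\lambda\to\infty$. Its largest eigenvalue therefore equals one for some
$\lambda>0$, which gives a solution of (\ref{eq:disp}).

Two necessary conditions for stability follow from long waves. For
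$\epsilon\ge\Delta$ we keep only the values $Y<\Delta/2k$ in (\ref{eq:mix}), and
use $\ln[(1+\xi)/(1-\xi)]\ge2\xi+2\xi^3/3$. If $\langle Y^2\rangle<\infty$, the
discarded values have total weight $o(k^2)$. We obtain
\begin{equation}\label{eq:long}
 \frac2{m_0(\epsilon)}\le\epsilon-\frac{4k^2\langle Y^2\rangle}{3\epsilon}
 +\epsilon\,o(k^2)\quad\text{uniformly for }\epsilon\ge\Delta,\qquad
 \limsup_{k\to0}\frac2{m_0(k^2)}\le\frac4{\langle Y^{-2}\rangle},
\end{equation}
where the second inequality is Fatou's lemma. We test (\ref{eq:crit}) with the
neck mode $\dot R$ and the snake mode $R'$. Since $H(\tau R)=-2R'$, we have
$(R',H^{-1}R')=M/4$, and so
\begin{align}
 (\dot R,[\mathcal A_k-2W]\dot R)&\le-\frac{\dot M}2
   +\frac{\dot M^2}{M\langle Y^{-2}\rangle}+o(1),\\
 (R',[\mathcal A_k-2W]R')&\le k^2\bigl(S-\tfrac13M\langle Y^2\rangle\bigr)+o(k^2).
\end{align}
Stability thus requires both
\begin{equation}\label{eq:two}
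 \langle Y^{-2}\rangle\le2/\theta_0^2\qquad\text{and}\qquad
 \langle Y^2\rangle\le3S/M .
\end{equation}
A narrow spectrum leaves the neck mode unstable. A broad one makes the soliton
bend, in accordance with the enhancement found in Ref.\ \cite{Anderson}.

Since $\langle Y^2\rangle\langle Y^{-2}\rangle\ge1$, the two conditions are
compatible only if $6S\dot M\ge M^2$. Differentiation of
$S=2\int_0^{\max R}|R'|\,dR$, with $R'^2=\nu^2R^2-p_3R^4/2+p_5R^6/3$, gives
$\dot S=M/2$. Hence $S=\int_0^\nu M(\nu_1)\nu_1\,d\nu_1$. For $a\le0$ the
function $M(\nu)$ is concave, and it lies below its tangent at $\nu$. With
$j=(\nu/M)\,dM/d\nu\in(0,1]$ we find
\begin{equation}
 6S\dot M/M^2\le j(3-j)/2\le1 .
\end{equation}
The only remaining possibility is $j=1$ with $Y$ constant, that is, a Kerr
medium with a uniform $F_1$. In that case $m_0(k^2)=\infty$ at $k=2Y$. Then
$(R,[\mathcal A_k-2W]R)=-2(R,WR)<0$, and (\ref{eq:crit}) fails again. This
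proves:

\emph{(C) Let $\sigma=0$, $d=1$ and $a\le0$, which includes the Kerr soliton.
Then there is a growing mode for every bell-shaped spectrum of finite rms
width.}

For such spectra, and in particular for a Gaussian, the suppression reported in
Refs.\ \cite{Anastassiou,Torres} can thus never be complete in an ideal Kerr
medium. This does not exclude suppression over a finite propagation distance.

A defocusing quintic term changes this conclusion. By (\ref{eq:VK}), the
criterion (\ref{eq:crit}) holds for all $k$ as soon as
\begin{equation}\label{eq:suff}
 2/m_0(k^2)\ge2\theta_0^2,\qquad 2/m_0(h+k^2)\ge h\quad\text{for }h\ge\Delta ,
\end{equation}
for all $k>0$. The value $k=0$ is covered by (\ref{eq:bound}). We check
(\ref{eq:suff}) for two spectra.

The first is that of a uniformly illuminated circular aperture,
$F=1/\pi\theta^2$ for $q\le\theta$. Its projection is
$F_1=2\sqrt{\theta^2-s^2}/\pi\theta^2$, and the principal value integral in
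(\ref{eq:m}) gives
\begin{equation}\label{eq:disc}
 \frac2{m_0(\epsilon)}=\begin{cases}
 2k^2\theta^2/\epsilon,&\epsilon\le2k\theta,\\[2pt]
 \frac12\bigl(\epsilon+\sqrt{\epsilon^2-4k^2\theta^2}\bigr),&\epsilon\ge2k\theta .
 \end{cases}
\end{equation}
For $\epsilon=h+k^2$ with $h\ge\theta^2$ the second line applies, and the square
root is at least $|h-k^2|$. Thus $2/m_0\ge h$. We insert this in the identity
$2/m_0=\epsilon-k^2\theta^2m_0/2$. For $\theta^2\le\Delta\le h$ we then have
\begin{equation}\label{eq:discbound}
 2/m_0(k^2)\ge\max(2\theta^2,k^2/2),\qquad
 2/m_0(h+k^2)\ge h+k^2(1-\theta^2/\Delta).
\end{equation}

The second is the Gaussian $F=e^{-q^2/\theta^2}/\pi\theta^2$. Here
$m_0(\epsilon)=4\xi D(\xi)/\epsilon$, where $\xi=\epsilon/2k\theta$ and
$D(\xi)=e^{-\xi^2}\int_0^\xi e^{s^2}ds$ is Dawson's integral. The inequality
$D\le\xi$ gives $2/m_0(k^2)\ge2\theta^2$. We also have
$D\le D_1\equiv(\xi^{-1}+\xi^{-3})/2$. Indeed, $e^{\xi^2}(D_1-D)$ has the
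derivative $e^{\xi^2}(\xi^2-3)/2\xi^4$, and at its minimum
$D(\sqrt3)<0.37<D_1(\sqrt3)$. Therefore
\begin{equation}
 m_0(h+k^2)\le\frac2{h+k^2}\Bigl(1+\frac{4k^2\theta^2}{h^2}\Bigr)\le\frac2h
 \qquad\text{for }h\ge4\theta^2 .
\end{equation}
For both spectra, $\langle Y^{-2}\rangle=-\int F_1'(s)\,ds/s=2/\theta^2$. The
condition $\theta\ge\theta_0$ is thus also necessary, by (\ref{eq:two}).

It remains to estimate $\Delta$. Since $\|B(R\phi)\|^2=\int R^2|\phi'|^2d\tau$,
the number $1/\Delta$ is the best constant in the Poincar\'e inequality for the
probability density $R^2/M$. For $a>0$ we have
$R^2\propto\tanh(\nu\tau+\ell/2)-\tanh(\nu\tau-\ell/2)$. This is the convolution
of $\cosh^{-2}\nu\tau$ with a uniform density on an interval of length
$\ell/\nu$. The Poincar\'e constants of these two densities are $1/\nu^2$ and
$\ell^2/\pi^2\nu^2$. The constant of a convolution is at most the sum of the
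constants \cite{BU}, and so
\begin{equation}\label{eq:gap}
 \Delta\ge\frac{\nu^2}{1+\ell^2/\pi^2},\qquad
 \frac\Delta{\theta_0^2}\ge\frac{\sinh2\ell}{4\ell\,(1+\ell^2/\pi^2)} .
\end{equation}
The last expression increases with $\ell$, as the power series of
$\sinh2\ell$ shows. It exceeds $1.1$ at $a=1/2$ and $4.4$ at $a=5/2$. We have
obtained:

\emph{(D) Let $\sigma=0$, $d=1$ and $a>0$. Take a circular aperture with
$\theta^2\le\Delta$, or a Gaussian with $\theta^2\le\Delta/4$. The soliton has no
growing mode at any $\bm k$ if and only if}
\begin{equation}\label{eq:threshold}
 \theta^2\ge\theta_0^2=4\ell\nu^2/\sinh2\ell .
\end{equation}
\emph{An interval of stable widths exists for all $a\ge1/2$ in the first case,
and for all $a\ge5/2$ in the second.}

A pronounced flat top is not needed. At $a=1/2$, for example, every aperture
with $0.77\le\theta^2/\nu^2\le0.85$ gives stability.

For the circular aperture we can go beyond the linear theory. We assume
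$\theta_0^2<\theta^2<\Delta$, and set $c=0$ by Galilean invariance. Let
$\varrho\ge0$ be the operator whose kernel is the two-point correlation function
of the field in the variables $(t,\bm r)$. The diagonal of a kernel will be
called its density, so that $I$ is the density of $\varrho$. The kinetic equation
is the Wigner transform of
\begin{equation}\label{eq:vN}
 i\partial_z\varrho=[-\partial_t^2-\nabla^2-g(I),\varrho] .
\end{equation}
We allow any $\varrho$ that commutes with the translations of a given lattice in
the $\bm r$ plane. Its periods are arbitrary, and the constants below may depend
on them. Traces, integrals and the $L^p$ norms $\|\cdot\|_p$ are taken per unit
transverse area. Smooth solutions of (\ref{eq:vN}) evolve unitarily and conserve
\begin{equation}
 \mathcal F(\varrho)=\tr[(-\partial_t^2-\nabla^2+\nu^2-\theta^2)\varrho]
 -\int\bigl(\tfrac12p_3I^2-\tfrac13p_5I^3\bigr).
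\end{equation}

The soliton is $\varrho_0=N\Pi$, where $N=4\pi M/\theta^2$ and $\Pi$ projects on
the states $Re^{i\bm q\cdot\bm r}$ with $q\le\theta$. Since $\theta^2<\Delta$,
$\Pi$ is the negative spectral projector of $A=H-\nabla^2-\theta^2$. The soliton
therefore has the structure of a filled Fermi sea, and we can use the relative
energy method of Refs.\ \cite{BBHS,FLLS}. The additional difficulty is that the
interaction here is attractive, so that the sharp constant in the energy
estimate is needed. With $Q=\varrho-\varrho_0$, $n=I-R^2$ and $T=\tr(AQ)$, we
have exactly
\begin{equation}\label{eq:dF}
 \mathcal F(\varrho)-\mathcal F(\varrho_0)
 =T-\int\bigl[\tfrac12g'(R^2)n^2-\tfrac13p_5n^3\bigr].
\end{equation}

Suppose for the moment that $\varrho\le N$. We write $Q=Q_++Q_-+Q_o$, where
$Q_+=(1-\Pi)Q(1-\Pi)\ge0$, $Q_-=\Pi Q\Pi\le0$, and $Q_o$ is the off-diagonal
part. The inequality $\varrho^2\le N\varrho$ is equivalent to
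$Q^2\le N(Q_+-Q_-)$ \cite{BBHS}. Hence
\begin{equation}\label{eq:bach}
 T=\tr[|A|(Q_+-Q_-)]\ge N^{-1}\tr(|A|Q^2)\ge N^{-1}\tr(|A|Q_o^2).
\end{equation}
We write the density of $Q_o$ as $2Rf$, and that of $Q_++Q_-$ as $n_d$. These
two contributions to $n$ will be estimated separately.

Let $V=\sum_{\bm k}V_{\bm k}(t)e^{i\bm k\cdot\bm r}$ be a real test potential,
where $\bm k$ runs over the reciprocal lattice. It connects the occupied state
$\bm q$ with empty states of transverse wave vector $\bm q+\bm k$, and the
excitation energy is $H+k^2+2\bm q\cdot\bm k$. We apply the Cauchy--Schwarz
inequality with this energy as weight. Using (\ref{eq:bach}) and
$N/4\pi^2M=1/\pi\theta^2$, we find
\begin{equation}\label{eq:dual}
 2\int RVf=\tr(VQ_o)\le T+\tfrac12\sum_{\bm k}
 \bigl(RV_{\bm k},m_0(H+k^2)RV_{\bm k}\bigr).
\end{equation}
The function $m_0$ also contains transitions between two occupied states, but
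these cancel under $\bm q\to-\bm q-\bm k$. For $\bm k=0$, the operator $m_0$
stands for $2H^{-1}(1-P)$. Optimizing over $V$, we obtain $(R,f_0)=0$ and
\begin{equation}\label{eq:Tlower}
 \sum_{\bm k}(f_{\bm k},\mathcal A_kf_{\bm k})\le T,\qquad\mathcal A_0=H .
\end{equation}

The nonzero lattice vectors are bounded away from zero. By (\ref{eq:discbound})
and (\ref{eq:VK}) they satisfy $\mathcal A_k-2W\ge\gamma$, and thus
$\mathcal A_k-2W\ge\gamma\mathcal A_k$, since $W$ is bounded. For $\bm k=0$ the
only zero direction of $L$ orthogonal to $R$ is $R'$. This gives
$(f_0,Lf_0)\ge\gamma(f_0,Hf_0)-C(R^2R',f_0)^2$. Equations (\ref{eq:discbound})
and (\ref{eq:Tlower}) also bound $f$ and all its first derivatives in $L^2$ by
$C\sqrt T$. With the Sobolev inequality we thus have
\begin{equation}\label{eq:off}
 2\int Wf^2\le(1-\gamma)T+C(R^2R',f_0)^2,\qquad
 \|f\|_2+\|f\|_3\le C\sqrt T .
\end{equation}

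The diagonal blocks contribute at a higher order. We shall show that, for
$T\le1$,
\begin{equation}\label{eq:diag}
 \|n_d\|_2+\|n_d\|_3\le C\bigl(T^{9/16}+|\tr Q|\bigr).
\end{equation}
Let $\Pi_1$ project on the states $Re^{i\bm q\cdot\bm r}$ with $q\le2\theta$, and
split $Q_++Q_-$ into blocks with respect to $\Pi_1$.

On the range of $1-\Pi_1$ we have $A\ge\gamma(1-\partial_t^2-\nabla^2)$. We apply
the Sobolev inequality to the Bloch eigenfunctions of the nonnegative block
$(1-\Pi_1)\varrho(1-\Pi_1)$. Its density $n_\perp$ then satisfies
$\|n_\perp\|_1+\|n_\perp\|_3\le CT$.

Inside the range of $\Pi_1$, let $\psi(\bm q)\le N$ be the modulus of the
diagonal matrix element of $Q$, and set $\psi=0$ for $q>2\theta$. By
(\ref{eq:bach}), $\int|q^2-\theta^2|\psi\,d^2q\le CT$. Splitting the integration
at $|q^2-\theta^2|=\sqrt T$ gives $\int\psi\,d^2q\le C\sqrt T$. The density of
this block is $R^2/M$ times a finite Fourier sum in $\bm r$, whose constant term
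is $\tr Q-\int n_\perp$. Since $Q_+$ and $Q_-$ have definite signs, the other
coefficients are bounded by
\begin{equation}
 C\int\sqrt{\psi(\bm q)\psi(\bm q+\bm k)}\,d^2q
 \le C\eta^{3/2}+C\,T^{3/4}\eta^{-1/2}\qquad(\eta>0).
\end{equation}
The first term comes from the set where both $|q^2-\theta^2|$ and
$||\bm q+\bm k|^2-\theta^2|$ are at most $\eta$. There the component of $\bm q$
along $\bm k$ lies in an interval of length $C\eta$. For each of its values, the
other component lies in a set of length $C\sqrt\eta$. The second term follows
from the Cauchy--Schwarz inequality on the complement. The choice $\eta=T^{3/8}$
gives $CT^{9/16}$.

The remaining block is $(\Pi_1-\Pi)\varrho(1-\Pi_1)$ plus its adjoint. The density
of $(\Pi_1-\Pi)\varrho(\Pi_1-\Pi)$ is at most
$C\int\psi\,d^2q\le C\sqrt T$. Since $\varrho\ge0$, the density of the remaining
block is bounded pointwise by $CT^{1/4}\sqrt{n_\perp}$. Its $L^2$ and $L^3$ norms
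are thus $O(T^{3/4})$, which completes the proof of (\ref{eq:diag}).

Now let $\zeta=\inf_{t_0}\|I-R^2(\cdot-t_0)\|_2$. When $\zeta$ is small the
infimum is attained, and we translate $\varrho$ so that $t_0=0$. Then
$\int nRR'=0$, and hence $|(R^2R',f_0)|\le C\|n_d\|_2$. We insert $n=2Rf+n_d$ in
(\ref{eq:dF}) and use (\ref{eq:off}) and (\ref{eq:diag}). For small $T$ and
$|\tr Q|$, the result is
\begin{equation}\label{eq:coercive}
 \gamma\,(T+\zeta^2)\le\mathcal F(\varrho)-\mathcal F(\varrho_0)+C(\tr Q)^2 .
\end{equation}
Since $n\ge-R^2$ and $p_5>0$, Eq.\ (\ref{eq:dF}) also gives
$T\le\mathcal F(\varrho)-\mathcal F(\varrho_0)+C\zeta^2$. Thus, when
$\mathcal F(\varrho)-\mathcal F(\varrho_0)$ and $|\tr Q|$ are below a small
constant, (\ref{eq:coercive}) is valid whenever $\zeta$ is below a fixed value
$\zeta_0$. Its right-hand side is conserved and $\zeta(z)$ is continuous. A small
perturbation can therefore never reach $\zeta_0$, and $T$ stays small. This
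controls the whole correlation function, because
$\tr(Q_+-Q_-)\le C\sqrt T$ and
$\tr|Q_o|\le2(\tr\Pi\,\tr Q^2)^{1/2}\le CT^{1/4}$.

Finally, we remove the restriction $\varrho\le N$. Let
$\tilde\varrho=\min(\varrho,N)$ have density $\tilde I$. The excess
$\delta_0=\tr(\varrho-\tilde\varrho)$ is conserved, and
$\delta_0\le\tr|\varrho(0)-\varrho_0|$ because $\varrho_0\le N$. Since $p_5>0$, the
conservation of $\mathcal F$ and $\tr\varrho$ bounds $\|I\|_3$. Interpolation gives
$\|I-\tilde I\|_2\le C\delta_0^{1/4}$, and hence
$\mathcal F(\tilde\varrho)\le\mathcal F(\varrho)+C\delta_0^{1/4}$. The same
interpolation shows that $\zeta(0)$ is small when $\tr|\varrho(0)-\varrho_0|$ is.
We may thus apply (\ref{eq:coercive}) to $\tilde\varrho$ at each $z$, and repeat
the continuity argument with errors of order $\delta_0^{1/4}$. This proves:

\emph{(E) Let $\sigma=0$, $d=1$ and $a>0$, and take a circular aperture with
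$\theta_0^2<\theta^2<\Delta$, as is possible for every $a\ge1/2$. For every
transverse lattice and every $\varepsilon>0$ there is a $\delta>0$ with the
following property. If a smooth lattice-periodic solution $\varrho\ge0$ of
(\ref{eq:vN}) satisfies $\tr|\varrho(0)-\varrho_0|<\delta$ and
$\mathcal F(\varrho(0))<\mathcal F(\varrho_0)+\delta$, then $\varrho(z)$ stays
within trace distance $\varepsilon$ of a $t$-translate of $\varrho_0$ for as long
as the solution exists.}

The perturbations in (E) may change the power and the angular spectrum, and may
also be partially incoherent in $t$.

In conclusion, the coherent solitons of Ref.\ \cite{MSS} are transversely
unstable, and all of them become spectrally stable when they are given a
sufficiently broad Lorentzian angular spectrum. Without self-steepening, a
bell-shaped spectrum of finite rms width must be broad enough to suppress the
neck mode and narrow enough not to excite the snake mode. A Kerr medium leaves
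no stable width. A sufficiently strong defocusing quintic term opens a window
whose lower end is given exactly by (\ref{eq:threshold}), and for a circular
aperture the soliton is nonlinearly stable inside this window. We have not
located the upper end of the window exactly, and the case of finite rms width
with $\sigma\ne0$ remains open.

\end{document}
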